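\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Uniform Exact Null Controllability of Fully Discrete Parabolic
  Problems in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine when the backward Euler, three-point discretization of
  a one dimensional parabolic equation can be steered exactly to zero
  by boundary controls that remain bounded under refinement. With $J$
  interior nodes and $N$ time steps, this is the case if and only if
  $\liminf N/J>1$. The coefficients may vary arbitrarily in space and
  time between fixed bounds, and the mesh need only be locally
  quasi-uniform. The logarithm of the control cost is at most a
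  constant times $1/\max(S,\sqrt{\dt})$, where $S=(N-J+1)\dt$, and
  this is sharp when $\max(S,\sqrt{\dt})$ is small and not below the
  mesh size. The proof has a parallel in the analysis of waveform
  relaxation: kernels which are positive by the maximum principle lose
  only a geometric factor, and a Gaussian factor overcomes this loss.
  We also obtain uniform exact null controllability for distributed
  controls, and for semi-discrete and nonlinear schemes.
\end{abstract}

\section{Introduction}

We settle, in one space dimension, the question whether the standard
discretization of a parabolic equation inherits null controllability
with a cost that does not depend on the discretization. For the
continuous equation, the existence of controls which bring the solution
to rest goes back to Fattorini and Russell \cite{FR}, Lebeau and
Robbiano \cite{LR}, and Fursikov and Imanuvilov \cite{FI}. In one
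dimension, Alessandrini and Escauriaza \cite{AE} treated measurable
coefficients independent of time, and Zhu \cite{Zhu} recently obtained
observability from measurable sets for bounded space-time potentials.
Such results do not transfer to a numerical scheme by convergence,
because the scheme must also annihilate modes at the scale of the grid.

L\'opez and Zuazua \cite{LZ} proved uniform null controllability for
the finite difference semi-discretization of the one dimensional heat
equation on a uniform mesh, using its explicit spectrum. In two
dimensions the property fails in general, by an example of Kavian; see
the surveys \cite{Zua,Boy}. Most later work therefore aims at a weaker
target, in which the final state is small but not zero. The remainder is
a power of the mesh size in Labb\'e and Tr\'elat \cite{LT}. It is
exponentially small in Boyer, Hubert and Le Rousseau \cite{BHL1}, and in
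Boyer and Le Rousseau \cite{BL}, who allow time dependent potentials and
semilinear terms; see \cite{BJW} for recent work of this type.
Allonsius, Boyer and Morancey \cite{ABM} removed the remainder for
certain time independent coefficients by spectral estimates.
Discretization in time is a further obstacle: the time discrete heat
equation is not null controllable \cite{Zhe}, and the fully discrete
results in \cite{BHL2,GH} again have a remainder. To our knowledge it
has remained open whether the remainder can be removed in one dimension
when the coefficients depend on time, which is the case needed for
nonlinear problems. We also know of no sharp condition on the time step
for this purpose, even for constant coefficients.

Our method has a parallel in the analysis of Dirichlet-Neumann and
Neumann-Neumann waveform relaxation by Gander, Kwok and Mandal
\cite{GKM}. They observed that transfer functions such as
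$\sinh(\alpha\sqrt s)/\sinh(\beta\sqrt s)$ have positive kernels, by the
maximum principle. This bounds a $k$-fold product by a geometric factor
$C^k$, which is then overcome by a Gaussian factor in $k$. We use
two analogous steps with $k$ counting sign changes instead of iterations. Not
only the entries but all minors of the boundary-to-boundary kernel are
non-negative, and we deduce that a signal with $k$ sign changes can be
sent across the domain in a time of order $1/k$ with a loss of only
$C^k$. On the other hand, $k$ sign changes force a decay
$e^{-k^2t/C}$. The Laplace transform used in \cite{GKM} is not available
for our coefficients, so we work with the kernels themselves. We
borrow the determinant identity of Fomin \cite{Fom}, which extends that
of Karlin and McGregor \cite{KM}, the logarithmic estimates of Nash and
Moser \cite{Nash,Mos}, maximal volume submatrices \cite{GT}, and Sturm's
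principle that sign changes persist backward in time \cite{Mat,Ang}.

We consider discretizations of the model problem
\begin{equation}\label{model}
\begin{array}{rcll}
 \partial_t y&=&\partial_x(a(x,t)\partial_x y)+c(x,t)y, & 0<x<1,\ 0<t<T,\\
 y(0,t)&=&v(t),\quad y(1,t)=0, & 0<t<T,\\
 y(x,0)&=&y^0(x), & 0<x<1,
\end{array}
\end{equation}
where $v$ is the control. Section \ref{Sec2} defines the scheme and
states upper and lower bounds for the control cost. The kernel estimates
are in Section \ref{Sec3}, and the two bounds are proved in Section
\ref{Sec4}. Section \ref{Sec5} treats distributed controls and
semi-discrete and nonlinear schemes, and Section \ref{Sec6} gives an
explicit example.

\section{The boundary controlled scheme}\label{Sec2}

Let $0=x_0<x_1<\dots<x_{J+1}=1$ be a mesh with cell widths
$h_{j+1/2}:=x_{j+1}-x_j$, largest width $h$, and masses
$m_j:=(h_{j-1/2}+h_{j+1/2})/2$. Let $\dt=T/N$. Given real numbers
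$a^n_{j+1/2}$ and $c^n_j$, we set
$\kappa^n_{j,j+1}=\kappa^n_{j+1,j}:=a^n_{j+1/2}/h_{j+1/2}$ and
\[
 (\LL z)_j^n:=m_j(z_j^n-z_j^{n-1})
  +\dt\sum_{i\sim j}\kappa^n_{ij}(z_j^n-z_i^n)-\dt\,m_jc_j^nz_j^n,
\]
where $i\sim j$ means that $i$ is a neighboring node of $j$. The
backward Euler finite volume scheme for (\ref{model}), which is also the
mass lumped linear finite element scheme, is
\begin{equation}\label{scheme}
 (\LL y)_j^n=0\quad(1\le j\le J),\qquad y_0^n=v^n,\qquad y_{J+1}^n=0,
 \qquad n=1,\dots,N.
\end{equation}
Our only assumptions are that, for some $\Lambda\ge2$,
\begin{equation}\label{H}
 \frac1\Lambda\le a^n_{j+1/2}\le\Lambda,\quad
 \frac1\Lambda\le\frac{h_{j+1/2}}{h_{j-1/2}}\le\Lambda,\quad
 |c_j^n|\le\Lambda,\quad c_j^n\dt\le\frac12,\quad T\le\Lambda.
\end{equation}
Throughout, $C$ denotes positive constants which depend only on
$\Lambda$; numbered constants keep their value. We write
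$\langle y,z\rangle:=\sum_jm_jy_jz_j$, and $\|\cdot\|_1$, $\|\cdot\|_2$,
$\|\cdot\|_\infty$ for the corresponding norms.

The \emph{cost} $\Gamma$ of the scheme is the smallest number with the
following property: for every $y^0$ there is a control such that
\[
 y^N_1=\dots=y^N_J=0\qquad\mbox{and}\qquad
 \max_n|v^n|\le\Gamma\|y^0\|_2 .
\]
We set $\Gamma=\infty$ if there is no such number. A first restriction
is purely algebraic.

\begin{theorem}[Too few time steps]\label{ThCount}
 If a solution of (\ref{scheme}) vanishes at all interior nodes at level
 $N$, then $y_j^{N-i}=0$ for $i<j\le J$, $0\le i\le N$. In particular
 $\Gamma=\infty$ if $N<J$.
\end{theorem}
\begin{proof}
By (\ref{scheme}), $y_j^{n-1}$ is a linear combination of $y_{j-1}^n$,
$y_j^n$ and $y_{j+1}^n$, and the claim follows by induction on $i$. If
$N<J$, it forces $y_J^0=0$.
\end{proof}

For $N\ge J$, the value at the last node must therefore vanish already
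at level $N-J+1$. We call
\[
 S:=(N-J+1)\dt
\]
the \emph{spare time} of the scheme. The next two theorems, proved in
Section \ref{Sec4}, show that $S$ and not $T$ governs the cost.

\begin{theorem}[Upper bound for the cost]\label{ThUp}
 Every scheme satisfying (\ref{H}) and $N\ge J$ is null controllable,
 and
 \[
  \Gamma\le\exp\left(\frac{C}{\max(S,\sqrt{\dt})}\right).
 \]
\end{theorem}

\begin{theorem}[Lower bound for the cost]\label{ThLow}
 There is a constant $C$ such that every scheme satisfying (\ref{H}),
 $N\ge J$ and $\max(S,\sqrt{\dt},h)\le1/C$ has
 \[
  \Gamma\ge\exp\left(\frac{1}{C\max(S,\sqrt{\dt},h)}\right).
 \]
\end{theorem}

\begin{corollary}[Threshold for uniform null controllability]\label{Cor}
 For a sequence of schemes satisfying (\ref{H}) with $\Lambda$ and $T$
 fixed and $h\to0$, we have $\limsup\Gamma<\infty$ if and only if
 $\liminf N/J>1$.
\end{corollary}
\begin{proof}
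By Theorem \ref{ThCount} we may assume $N\ge J$. Then $J\to\infty$ and
$\dt\to0$, so by the two bounds $\limsup\Gamma<\infty$ if and only if
$\liminf S>0$. Finally, $S=T(1-(J-1)/N)$.
\end{proof}

\begin{remark}
On a uniform mesh the condition reads $\limsup\dt/h<T$. It is of the
kind familiar from hyperbolic problems, and much weaker than
$\dt=O(h^2)$. For $N=J$ and fixed $T$ the control is unique, and on a
uniform mesh $\log\Gamma$ grows like $\sqrt J$.
\end{remark}

\section{Kernel estimates}\label{Sec3}

We first reduce to $c\le0$. Let $c_+:=\max(0,\max c_j^n)$ and
$\varrho:=(1-c_+\dt)^{-1}\in[1,2]$. Then $\varrho^{-n}y^n$ solves the
scheme with coefficients $\varrho a$ and $\varrho(c-c_+)$, and
$1\le\varrho^n\le e^{2\Lambda^2}$. After replacing $\Lambda$ by
$4\Lambda$, we may therefore assume from now on that
$-\Lambda\le c_j^n\le0$.

\subsection{Properties of the scheme}

The equation $(\LL z)_j^n=0$ can be written as
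\begin{equation}\label{mean}
 z_j^n=\frac{m_jz_j^{n-1}+\dt\sum_{i\sim j}\kappa_{ij}^nz_i^n}
            {m_j(1-c_j^n\dt)+\dt\sum_{i\sim j}\kappa_{ij}^n},
\end{equation}
with positive weights whose sum is at most one. We call $z$ a
supersolution where $\LL z\ge0$, and write
$\EE^n(z):=\sum\kappa^n_{ij}(z_i-z_j)^2$, the sum being over all cells.
In the next lemma, a homogeneous boundary condition is either a zero
Dirichlet value, or the equation itself at an end node with a single
neighbor.

\begin{lemma}\label{LemBasic}
The scheme has the following properties.
\begin{enumerate}
\item The maximum and comparison principles hold. Non-negative constants
 are supersolutions, and so is the minimum of two supersolutions. If
 $(\LL z)^n_j=0$, $z_j^n>0$ and $z_j^n\ge z_i^n$ for $i\sim j$, then
 $z_j^{n-1}\ge z_j^n$.
\item If $z$ vanishes outside an open interval of length $d$ whose ends
 are nodes, then $\|z\|_\infty^2\le\Lambda d\,\EE^n(z)$ and
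 $\|z\|_2^2\le d\|z\|_\infty^2$.
\item If $\LL y=F$ with homogeneous boundary conditions, then
 $\|y^n\|_1\le\|y^{n-1}\|_1+\sum_j|F_j^n|$.
\item If moreover $u$ solves the homogeneous scheme with the same
 boundary conditions and with the coefficients of the levels
 $1,\dots,n_*$ in reverse order, then
 \begin{equation}\label{dual}
  \langle y^{n_*},u^0\rangle=\langle y^0,u^{n_*}\rangle
   +\sum_{n=1}^{n_*}\sum_jF_j^nu_j^{n_*+1-n}.
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from (\ref{mean}), and part 2 from the Cauchy-Schwarz
inequality. For part 3, multiply by the sign of $y_j^n$ and sum. Part 4
follows by summing over $n$, since the matrix inverted at each level is
symmetric.
\end{proof}

The assumptions (\ref{H}) are invariant under reversing or shifting the
levels, and we use this without further comment. The next lemma solves
the scheme sideways, as in the flatness approach \cite{MRR}.

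\begin{lemma}\label{LemSide}
 Every $y^0$ can be steered to zero in $J$ steps by a control with
 $\max_n|v^n|\le e^{C_0/\sqrt{\dt}}\|y^0\|_1$.
\end{lemma}
\begin{proof}
Let $u$ solve (\ref{scheme}) with zero boundary values, and let
$\phi_j^n:=\kappa^n_{j-1,j}(u_j^n-u_{j-1}^n)$. Then
\[
 \phi_{j+1}^n=\phi_j^n+m_j\Big(\frac{u_j^n-u_j^{n-1}}{\dt}-c_j^nu_j^n\Big),
 \qquad u_{j+1}^n=u_j^n+\frac{\phi^n_{j+1}}{\kappa^n_{j,j+1}}.
\]
With $s:=2/\dt+\Lambda$ and
$Z_j:=\max_{j\le n\le J}|\phi_j^n|+\sqrt s\max_{j\le n\le J}|u_j^n|$,
this gives
\[
 Z_{j+1}\le(1+\sqrt s\,m_j)(1+\Lambda\sqrt s\,h_{j+1/2})Z_j,\qquad
 Z_1\le(1+\Lambda\sqrt s)\max_{1\le n\le J}|\phi_1^n|.
\]
The masses and the widths each sum to at most one, and $s\le C/\dt$.
Hence
\[
 \|u^J\|_\infty\le e^{C_0/\sqrt{\dt}}\sum_{n=1}^J\dt\,|\phi_1^n|.
\]
The control acts as the source $F_1^n=\dt\,\kappa_{01}^nv^n$. By the
Hahn-Banach theorem, there is $v$ with the stated bound for which the
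right-hand side of (\ref{dual}), with $n_*=J$, vanishes for all $u^0$.
Then $y^J=0$.
\end{proof}

\subsection{Positivity}

We extend the mesh to the left by cells of widths
$2h_{1/2},4h_{1/2},\dots$, stopping after the first cell of width at
least one, and in the same way to the right. Less than $4$ is added to
the length on each side. On the new cells and nodes we put $a=1$ and
$c=0$. Let $\ell<0$ and $\ell'>J+1$ be the new end nodes. At $\ell$ we
always impose the equation, with the single neighbor $\ell+1$ and the
mass $m_\ell:=h_{\ell+1/2}/2\ge1/2$.

For the rest of this section we fix an integer $L\ge1$ and put
\[
 r:=\sqrt{L\dt},\qquad K:=\lceil1/r\rceil,\qquad
 W_i:=\{iL+1,\dots,(i+1)L\}.
\]
We assume $r\le r_\star:=1/(8\Lambda^2)$. The scale $r$ may be smaller
than some of the cells and larger than others.

\begin{lemma}\label{LemSpread}
 For every node $p>\ell$ there are a node $p'$ with $x_p-x_{p'}\ge r$
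 and a set of nodes $B_p$, both depending only on the mesh, $r$ and
 $\Lambda$, with the following properties. We have $p'\in B_p$,
 $\ell'\notin B_p$, and $|x_j-x_{p'}|\le Cr$ for $j\in B_p$. If $z\ge0$
 is a supersolution on $B_p\times(W_i\cup W_{i+1})$ and
 $z_p^n\ge\lambda$ for at least half of the $n\in W_i$, then
 \[
  z_{p'}^n\ge\lambda e^{-C(x_p-x_{p'})/r}
  \quad\mbox{for at least half of the $n\in W_{i+1}$}.
 \]
\end{lemma}
\begin{proof}
We may take $i=0$ and $\lambda=1$. Suppose first that
$d:=h_{p-1/2}\ge r$. We choose $p':=p-1$ and $B_p:=\{p'\}$. The mass at
$p'$ is comparable to $d$, and the conductances at $p'$ are comparable
to $1/d$. Hence
\[
 (1+C/L)\,z_{p'}^n\ge z_{p'}^{n-1}+\frac{\dt}{Cd^2}\,z_p^n,
 \qquad 1\le n\le2L.
\]
This gives $z_{p'}^n\ge r^2/(Cd^2)\ge e^{-Cd/r}$ for all $n\in W_1$.

Suppose now that $h_{p-1/2}<r$. By (\ref{H}), a cell at distance $d$
from $x_p$ has width at most $\Lambda\max(d,r)$. Let $p'$ be the last
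node with $x_p-x_{p'}\ge r$. Then $x_p-x_{p'}\le\rho:=2\Lambda r$. We
set
\[
 \varphi_j:=\min\big(1,(2-|x_j-x_p|/\rho)^+\big),\qquad
 B_p:=\{j:\varphi_j>0\},\qquad \bar m:=\sum_jm_j\varphi_j^2.
\]
The cells touching $B_p$ have width at most $4\Lambda^2r\le1/2$, so
$B_p$ contains neither end node. Moreover
\[
 r\le\bar m\le\sum_{j\in B_p}m_j\le Cr,\qquad \EE^n(\varphi)\le C/r.
\]
We replace $z$ by the supersolution $\min(z+\varepsilon,1)$, with
$\varepsilon>0$, and define $f:=-\log z\ge0$ and
\[
 G^n:=\frac1{\bar m}\sum_jm_j\varphi_j^2f_j^n,\qquad
 \DD^n:=\frac{r^2}{\bar m}\sum_{\rm cells}
   \kappa_{ij}^n\varphi_i\varphi_j(f_i^n-f_j^n)^2.
\]
On each cell we have
\begin{align*}
 (z_j-z_i)\Big(\frac{\varphi_j^2}{z_j}-\frac{\varphi_i^2}{z_i}\Big)
 &=(\varphi_j-\varphi_i)^2
  -\Big(\varphi_j\sqrt{z_i/z_j}-\varphi_i\sqrt{z_j/z_i}\Big)^2\\
 &\le2(\varphi_j-\varphi_i)^2-\tfrac12\varphi_i\varphi_j(f_i-f_j)^2.
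\end{align*}
The inequality is clear if $\varphi_i\varphi_j=0$. Otherwise put
$\tau:=\log(\varphi_j/\varphi_i)$. The subtracted square equals
$4\varphi_i\varphi_j\sinh^2((f_i-f_j-\tau)/2)$, which is at least
$\varphi_i\varphi_j((f_i-f_j)^2/2-\tau^2)$, and
$\varphi_i\varphi_j\tau^2\le(\varphi_j-\varphi_i)^2$.

We multiply $\LL z\ge0$ by $\varphi_j^2/z_j^n$, sum over $j$, and use
$1-z^{n-1}/z^n\le\min(1,f^{n-1}-f^n)$. The result is
\begin{equation}\label{log}
 \frac{\DD^n}{2L}\le\min(1,G^{n-1}-G^n)+\frac{C_1}{L},
 \qquad1\le n\le2L.
\end{equation}
Let $q\in\{p,p'\}$, so that $\varphi_q=1$. Between any $j\in B_p$ and
$q$ we have $\varphi\ge\varphi_j$, and so
$\varphi_j|f_j^n-f_q^n|\le C\sqrt{\DD^n}$ by the Cauchy-Schwarz
inequality. Averaging over $j$ gives
\begin{equation}\label{poinc}
 |G^n-f_q^n|\le C\sqrt{\DD^n},\qquad q\in\{p,p'\}.
\end{equation}

By (\ref{log}), $H^n:=G^n-C_1n/L$ satisfies
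$H^{n-1}-H^n\ge\DD^n/(2L)$, and $\DD^n\le CL$. We claim that $H^L\le C$.
We may assume $H^L>0$, so that $H^0\ge\dots\ge H^L>0$. For at least
$L/2$ levels $n\in W_0$ we have $f_p^n=0$, and at these levels
$H^n\le C\sqrt{\DD^n}\le CL$ by (\ref{poinc}). Therefore, at these
levels,
\[
 H^{n-1}\ge H^n+\frac{(H^n)^2}{CL},\qquad\mbox{and so}\qquad
 \frac1{H^n}-\frac1{H^{n-1}}\ge\frac1{CL+H^n}\ge\frac1{CL}.
\]
Summing proves the claim. Since $G\ge0$, (\ref{log}) now yields
$G^n\le C$ on $W_1$ and $\sum_{n\in W_1}\DD^n\le CL$. By (\ref{poinc}),
$f^n_{p'}\le C$ for at least half of the $n\in W_1$. This constant does
not depend on $\varepsilon$, and taking $\varepsilon$ small completes
the proof.
\end{proof}

\subsection{Total positivity}

We now construct a signal which crosses the mesh and arrives with $K$
sign changes. We put $\sigma_k:=(-1)^{K+1-k}$.

\begin{lemma}\label{LemSignal}
 There are a solution $w$ of $\LL w=0$ at the nodes
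 $\ell,\dots,\ell'-1$, with $w^0=0$ and $|w|\le1$ at all nodes and
 levels, and levels $1\le n_1<\dots<n_K\le C_2L/r$, such that
 \[
  \sigma_kw_\ell^{n_k}=e^{-C_2/r},\qquad k=1,\dots,K.
 \]
\end{lemma}
\begin{proof}
Consider the directed graph with vertices $(j,n)$, $\ell\le j\le\ell'$,
$n\ge0$. From each vertex with $j<\ell'$ and $n\ge1$, edges lead to
$(j,n-1)$ and to $(i,n)$, $i\sim j$, with the weights in (\ref{mean}).
The weight of a walk is the product of the weights of its edges. The
solution with zero initial data and boundary values $g^n$ at $\ell'$ is
given at $(j,n)$ by the sum over $n'\ge1$ of $g^{n'}$ times the total
weight of the walks from $(j,n)$ to $(\ell',n')$. These sums converge,
because the weights at each vertex sum to at most one and the downward
weight is positive.

We first construct disjoint tubes. Let $p_0:=\ell'$ and
$p_{i+1}:=p_i'$ as in Lemma \ref{LemSpread}, until $p_M=\ell$. Then
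$M\le9/r$. Define
\[
 \mathcal T:=\bigcup_{i=0}^{M-1}B_{p_i}\times(W_i\cup W_{i+1}).
\]
The nodes $p_i$ are ordered and at least $r$ apart, so the indices $i$
for which a given node belongs to $B_{p_i}$ differ by at most $C$. Hence
there is an integer $Q\le C$ such that the translates $\mathcal T_k$ of
$\mathcal T$ by $kQL$ levels, $k=0,\dots,2K-1$, are disjoint.

Let $z^{(k)}$ solve $\LL z=0$ on $\mathcal T_k$, with the value one on
$\{\ell'\}\times W_{kQ}$ and zero at all other vertices outside
$\mathcal T_k$. On $\mathcal T_k$, it is the total weight of the walks
which stay in $\mathcal T_k$ until they reach
$\{\ell'\}\times W_{kQ}$. Applying Lemma \ref{LemSpread} $M$ times, we
find a level $\nu_k\in W_{M+kQ}$ with
\begin{equation}\label{tube}
 z^{(k)}(\ell,\nu_k)\ge e^{-C/r}.
\end{equation}
Let $w^{(k)}$ be the solution on the whole extended mesh with zero
initial data, whose boundary value at $\ell'$ is the indicator function
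of $W_{kQ}$. We consider the $2K\times2K$ matrix $A$ with entries
$A_{ik}:=w^{(k)}(\ell,\nu_i)$.

Fomin's identity \cite{Fom} states the following. Let $P_0,\dots,P_m$
and $R_0,\dots,R_m$ be two lists of distinct vertices, and let $X_{ik}$
be the total weight of the walks from $P_i$ to $R_k$. Then
\[
 \det X=\sum_\pi{\rm sgn}(\pi)\sum_{\gamma_0,\dots,\gamma_m}
  \prod_i{\rm weight}(\gamma_i),
\]
where $\pi$ runs over the permutations, $\gamma_i$ leads from $P_i$ to
$R_{\pi(i)}$, and $\gamma_k$ has no vertex in common with the loop
erasure of $\gamma_i$ whenever $i<k$. We take $P_i=(\ell,\nu_i)$ and any
$R_k\in\{\ell'\}\times W_{kQ}$. The loop erasures are then disjoint
paths joining opposite sides of a rectangular grid, so only the identity
permutation occurs. All terms are therefore non-negative, and they
include every family in which $\gamma_k$ stays in $\mathcal T_k$ until
its last step. Summing over the $R_k$ by multilinearity and using
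(\ref{tube}), we get
\[
 \det A\ge\prod_kz^{(k)}(\ell,\nu_k)\ge e^{-2KC/r}.
\]

Let $V_m>0$ be the largest modulus of an $m\times m$ minor of $A$. The
entries of $A$ are non-negative, and its row sums are at most one by the
maximum principle, so $V_K\le1$. Hence $V_{2K}/V_K\ge e^{-2KC/r}$, and
$V_m/V_{m-1}\ge e^{-2C/r}$ for some $m$ with $K<m\le2K$. By Cramer's
rule, a submatrix realizing $V_m$ has an inverse with entries of modulus
at most $e^{2C/r}$. So there is a combination of the $w^{(k)}$, with
coefficients bounded by $Ke^{2C/r}$, which takes the values
$\sigma_1,\dots,\sigma_K$ at the node $\ell$ at $K$ increasing levels
chosen among the $\nu_i$. The sets $W_{kQ}$ are disjoint, so the
combination is bounded by $Ke^{2C/r}$ everywhere. Since
$\nu_i\le(M+2KQ)L\le CL/r$, a suitable multiple of it is the required
$w$.
\end{proof}

\subsection{Decay caused by sign changes}

The following lemma provides the Gaussian factor: note that
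$n_1/L=n_1\dt/r^2$ is of order $K^2t$ for $t=n_1\dt$.

\begin{lemma}\label{LemDecay}
 Let $\LL z=0$ at the nodes $\ell,\dots,J$ and the levels
 $1,\dots,n_*$, and suppose that
 $\max_jz_j^{n_*}>\eta:=\max_{1\le n\le n_*}|z_{J+1}^n|$. If
 $\sigma_kz_\ell^{n_k}\ge\delta>0$ at levels
 $L\le n_1<\dots<n_K\le n_*$, then
 \[
  \max_{\ell\le j\le J}|z_j^0|\ge\frac{r\delta}{C}\,e^{n_1/(CL)}.
 \]
\end{lemma}
\begin{proof}
Put $n_{K+1}:=n_*$. By downward induction on $n$, we mark a node
$j_k^n\le J$ for each $k\le K+1$ with $n_k\ge n$. The marks will be
increasing in $k$, with $\sigma_kz^n\ge\delta$ at $j_k^n$ for $k\le K$,
and $z^n>\eta$ at $j_{K+1}^n$. The first mark $j_{K+1}^{n_*}$ exists by
assumption. At level $n_k$, $k\le K$, we add the mark $j_k:=\ell$. It
lies to the left of $j_{k+1}$, since $z$ has opposite signs at the two
nodes.

Given the marks at level $n\ge1$, let $R_k^n$ be the largest set of
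consecutive nodes in $\{\ell,\dots,J+1\}$ which contains $j_k^n$ and on
which $\sigma_kz^n>0$. These sets are disjoint and ordered. Let
$j_k^{n-1}$ be a node at which $\sigma_kz^n$ is maximal on $R_k^n$. It
is different from $J+1$: for $k\le K$ because of the ordering, and for
$k=K+1$ because the maximum exceeds $\eta$. By part 1 of Lemma
\ref{LemBasic}, $\sigma_kz^{n-1}\ge\sigma_kz^n$ at this node, which
completes the induction.

For $n\le n_1$ and $2\le k\le K$, let $\zeta_k^n$ be the positive part
of $\sigma_kz^n$ strictly between $j_{k-1}^n$ and $j_{k+1}^n$, and zero
elsewhere. Its support lies between $R_{k-1}^n$ and $R_{k+1}^n$, hence
between $j_{k-1}^{n-1}$ and $j_{k+1}^{n-1}$. Thus
$\sigma_kz^{n-1}\le\zeta_k^{n-1}$ on this support, and
$\sigma_kz^n\le\zeta_k^n$ at the neighboring nodes. It follows that
$(\LL\zeta_k)^n\le0$ on the support of $\zeta_k^n$. Multiplying by
$\zeta_k^n$ and summing gives
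\begin{equation}\label{energy}
 \|\zeta_k^n\|_2^2+\dt\,\EE^n(\zeta_k^n)
 \le\|\zeta_k^n\|_2\,\|\zeta_k^{n-1}\|_2 .
\end{equation}
Let $d_k^n$ be the distance between the nodes $j_{k-1}^n$ and
$j_{k+1}^n$, so that $\sum_kd_k^n\le10$. Since
$\|\zeta_k^n\|_\infty\ge\delta$, (\ref{energy}) and part 2 of Lemma
\ref{LemBasic} imply both
\[
 \|\zeta_k^{n-1}\|_2^2\ge\|\zeta_k^n\|_2^2+\frac{\dt\,\delta^2}{C}
 \quad\mbox{and}\quad
 \|\zeta_k^{n-1}\|_2\ge
 \Big(1+\frac{\dt}{\Lambda(d_k^n)^2}\Big)\|\zeta_k^n\|_2 .
\]
The first inequality, used $L$ times, gives
$\|\zeta_k^{n_1-L}\|_2\ge r\delta/C$ for every $k$. At each level, at
least half of the $d_k^n$ are at most $20/(K-1)\le40r$. By the second
inequality, the geometric mean of the $\|\zeta_k^n\|_2$ therefore grows
by a factor of at least $e^{1/(CL)}$ at each of the remaining $n_1-L$
steps. Since $\|\zeta_k^0\|_2\le\sqrt5\max_{\ell\le j\le J}|z_j^0|$, the
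lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{Sec4}

\subsection{Proof of Theorem \ref{ThUp} for the upper bound}

We first estimate solutions of
\begin{equation}\label{ins}
 (\LL u)_j^n=0\quad(\ell\le j\le J),\qquad u_{J+1}^n=0,
\end{equation}
by their values at the node $\ell$. Let $r=\sqrt{L\dt}\le r_\star$ and
$A\ge1$, and suppose that $n_*\dt\ge(A+C_2)r$. We claim that
\begin{equation}\label{onestep}
 \|u^{n_*}\|_\infty\le e^{C_3/r}\Big(\max_{1\le n\le n_*}|u_\ell^n|
  +e^{-A/(C_3r)}\|u^0\|_\infty\Big),
\end{equation}
where $C_3$ does not depend on $A$.

Let $\mu:=\|u^{n_*}\|_\infty>0$. Changing the sign of $u$ if necessary,
we may assume that $u^{n_*}$ takes the value $\mu$. Let $w$ be the
signal of Lemma \ref{LemSignal}, started at the level
$n_0:=n_*-\lfloor C_2L/r\rfloor\ge AL/r$ and extended by zero to the
earlier levels. We put
\[
 z:=u+\frac\mu3\,w,\qquad\delta:=\frac\mu6\,e^{-C_2/r}.
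\]
If $\max_n|u_\ell^n|\ge\delta$, then (\ref{onestep}) holds. Otherwise
$\sigma_kz_\ell^{n_k}\ge\delta$ at levels $n_0<n_1<\dots<n_K\le n_*$.
Moreover $|z_{J+1}^n|\le\mu/3$, while $\max_jz_j^{n_*}\ge2\mu/3$. Lemma
\ref{LemDecay} applies, and since $z^0=u^0$ it gives
$\|u^0\|_\infty\ge C^{-1}r\delta e^{A/(Cr)}$. This proves
(\ref{onestep}).

Next we iterate (\ref{onestep}) over dyadic scales, as in \cite{LR,Mi2}.
We fix
\[
 B:=\max(C_0,C_3+1),\quad A:=C_3(B+C_3),\quad
 C_4:=\max\big(6(A+C_2+1),\Lambda/r_\star\big).
\]
If $S<C_4\sqrt{\dt}$, the theorem follows from Lemma \ref{LemSide},
applied in the first $J$ steps, because $\|y^0\|_1\le\|y^0\|_2$. So let
$S\ge C_4\sqrt{\dt}$. Put $r_i:=2^i\sqrt{\dt}$, and let $I\ge0$ be the
largest index with $r_I\le S/C_4$. Then $r_I\le r_\star$ and
$1/r_I\le2C_4/S$. Also $N-J+1\ge6$, so that
$n_*:=\lfloor(N-J)/2\rfloor$ satisfies $n_*\dt\ge S/3$.

We choose consecutive time windows $i=0,\dots,I$, the last one ending at
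level $n_*$, where window $i$ has $\lceil(A+C_2)r_i/\dt\rceil$ steps.
They fit, since their total length is at most
$2(A+C_2+1)r_I\le S/3$. Let $U_i$ be the maximum norm of $u$ at the end
of window $i$. Let $U_{-1}\le\|u^0\|_\infty$ be its norm at the
beginning of window $0$, and put
$\varepsilon:=\max_{1\le n\le n_*}|u_\ell^n|$. By (\ref{onestep}),
$U_i\le e^{C_3/r_i}\varepsilon+e^{-B/r_i}U_{i-1}$. Since
$r_{i-1}=r_i/2$, this implies
\[
 e^{-B/r_i}U_i\le e^{-1/r_i}\varepsilon+e^{-B/r_{i-1}}U_{i-1}.
\]
Summing over $i$, and using $\sum_{i=0}^Ie^{-1/r_i}\le1$ and
$r_I\ge\sqrt{\dt}$, we obtain
\begin{equation}\label{obs}
 \|u^{n_*}\|_\infty\le e^{C/S}\max_{1\le n\le n_*}|u_\ell^n|
  +e^{-C_0/\sqrt{\dt}}\|u^0\|_\infty .
\end{equation}

We can now construct the control in three phases. In the first $n_*$
steps we take $v=0$. The energy estimate
$2\sum_n\dt\,\EE^n(y^n)\le\|y^0\|_2^2$, part 2 of Lemma \ref{LemBasic}
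and the maximum principle show that the state $Y:=y^{n_*}$ satisfies
\[
 \|Y\|_1\le\|Y\|_\infty\le CS^{-1/2}\|y^0\|_2 .
\]

For the next $n_*$ steps, we extend $Y$ by zero to the nodes
$\ell,\dots,0$ and solve (\ref{ins}) with a source $F^n$ at the node
$\ell$. By (\ref{obs}) and the Hahn-Banach theorem, there are numbers
$F^n$ and a vector $Y'$ such that
\[
 \sum_n|F^n|\le e^{C/S}\|Y\|_1,\qquad
 \|Y'\|_1\le e^{-C_0/\sqrt{\dt}}\|Y\|_1,
\]
and $\langle Y,u^{n_*}\rangle+\sum_nF^nu_\ell^{n_*+1-n}
=\langle Y',u^0\rangle$ for all solutions $u$ with the coefficients in
reverse order. By (\ref{dual}), the solution $y$ with this source ends
in the state $Y'$. Part 3 of Lemma \ref{LemBasic} and $m_\ell\ge1/2$
give $|y_\ell^n|\le2(1+e^{C/S})\|Y\|_1$. The maximum principle on the
nodes $j>\ell$ then gives $|y_0^n|\le e^{C/S}\|y^0\|_2$. We take
$v^n:=y_0^n$, so that the restriction of $y$ to the original mesh solves
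(\ref{scheme}).

Finally, Lemma \ref{LemSide} steers the restriction of $Y'$ to zero in
$J$ more steps, with a control bounded by
$e^{C_0/\sqrt{\dt}}\|Y'\|_1\le\|Y\|_1$. We have used $2n_*+J\le N$
steps, and we set $v=0$ in the remaining ones. Hence
$\Gamma\le e^{C/S}$, which completes the proof.

\subsection{Proof of Theorem \ref{ThLow} for the lower bound}

We combine Theorem \ref{ThCount} with a heat kernel obstruction of the
type used by Miller \cite{Mi1}. Let
\[
 D:=N-J+1,\qquad\beta:=\frac{1}{48\Lambda\max(S,\sqrt{\dt},h)}.
\]
By assumption, $\beta$ can be taken as large as we need. Let $p$ be a
node with $|x_p-1/2|\le h\le1/16$. Let $\alpha$ solve (\ref{scheme})
with $c=0$, zero initial data and $v=1$, so that $0\le\alpha\le1$. We
first show that
\begin{equation}\label{alpha}
 \alpha_p^n\le Ce^{-\beta/8},\qquad n\le D.
\end{equation}

The fluxes $\phi_j:=\kappa^n_{j,j+1}(\alpha_j^n-\alpha_{j+1}^n)$ are
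non-negative. For $j=0$ and $j=J$ this is clear. For the other $j$,
\[
 \frac{\phi_j}{\kappa^n_{j,j+1}}=\alpha_j^{n-1}-\alpha_{j+1}^{n-1}
  +\dt\,\frac{\phi_{j-1}-\phi_j}{m_j}
  +\dt\,\frac{\phi_{j+1}-\phi_j}{m_{j+1}},
\]
which excludes a negative minimum, by induction on $n$. Now let
\[
 \varphi_j:=e^{\beta x_j}-1,\qquad
 \psi_j:=\frac{\varphi_{j+1}-\varphi_j}{h_{j+1/2}},\qquad
 E^n:=\langle\varphi,\alpha^n\rangle.
\]
Since $\beta h\le1$, we have $\psi_0\le3\beta$ and
$\psi_j-\psi_{j-1}\le3\beta^2m_j(\varphi_j+1)$. Two summations by parts,
together with $\phi_j\ge0$, give
\begin{align*}
 E^n-E^{n-1}&\le\Lambda\dt\sum_{j=0}^J(\alpha_j^n-\alpha_{j+1}^n)\psi_j
  =\Lambda\dt\Big(\psi_0+\sum_{j=1}^J\alpha_j^n(\psi_j-\psi_{j-1})\Big)\\
 &\le3\Lambda\beta^2\dt\,(E^n+2).
\end{align*}
As $3\Lambda\beta^2\dt\le1/2$, it follows that
$E^n\le2e^{6\Lambda\beta^2S}\le2e^{\beta/8}$ for $n\le D$. On the other
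hand, $\alpha^n$ is non-increasing in $j$, so the nodes in $[1/4,x_p]$
contribute at least $\alpha_p^n(e^{\beta/4}-1)/8$ to $E^n$. This proves
(\ref{alpha}). The same bound holds for the solution $\tilde\alpha$ in
which the roles of the two ends are exchanged.

Let $\xi$ solve (\ref{scheme}) with $\xi^0=1$ and $v=0$. Comparison for
the scheme with $c=0$ gives
$1-\xi^n\le\alpha^n+\tilde\alpha^n+\Lambda n\dt$. Hence
$\xi_p^n\ge1/2$ for $n\le D$, if $\beta$ is large.

Now take $y^0=1$, so that $\|y^0\|_2\le1$, and a null control with
$V:=\max_n|v^n|$. Since $\alpha$ is a supersolution of (\ref{scheme}),
we have $y\ge\xi-V\alpha$. If $VCe^{-\beta/8}\le1/2$, with $C$ from
(\ref{alpha}), then $y_p^n\ge0$ for all $n\le D$. On the nodes $j>p$,
the solution then has positive initial data and non-negative boundary
data, so $y_J^D>0$ by (\ref{mean}). This contradicts Theorem
\ref{ThCount}. Hence $\Gamma\ge e^{\beta/8}/(2C)$, which gives the
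stated bound for large $\beta$.

\section{Distributed controls, semi-discrete and nonlinear schemes}\label{Sec5}

For an open interval $\omega\subset(0,1)$, we write
$\|z\|_\omega^2:=\sum_{x_j\in\omega}m_jz_j^2$. In the next theorem and
its proof, the constants also depend on $|\omega|$.

\begin{theorem}[Distributed controls]\label{ThDist}
 Assume (\ref{H}), $N\ge J$ and $h\le|\omega|/10$. For every $y^0$ there
 is $f$, supported on the nodes in $\omega$, such that the solution of
 $(\LL y)_j^n=\dt\,m_jf_j^n$ with zero boundary values has $y^N=0$, and
 $(\sum_n\dt\|f^n\|_\omega^2)^{1/2}\le e^{C/S}\|y^0\|_2$.
\end{theorem}
\begin{proof}
We again reduce to $c\le0$. Write $\omega=(b,b+10d)$ and
$N_1:=N-\lceil(N-J+1)/2\rceil$. Let $y_R$ be the trajectory on the part
of the mesh to the right of the first node in $\omega$, controlled at
that node, which starts from $y^0$ and reaches zero at level $N_1$.
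Define $y_L$ in the same way to the left of the last node in $\omega$.
Both problems have at most $J-1$ interior nodes and spare time at least
$S/2$. By Theorem \ref{ThUp}, after rescaling, the controls can be
chosen such that $\zeta:=y_R-y_L$ satisfies
$\|\zeta^n\|_\omega\le e^{C/S}\|y^0\|_2$.

Let $\chi$ and $\varphi$ be continuous and piecewise linear, with slopes
at most $1/d$. We take $\chi=0$ left of $b+4d$ and $\chi=1$ right of
$b+6d$, and $\varphi=1$ on $[b+3d,b+7d]$ and $\varphi=0$ outside
$(b+2d,b+8d)$. The function $\chi y_R+(1-\chi)y_L$, continued by zero
after level $N_1$, leads from $y^0$ to zero. Inserting it into
(\ref{dual}), with $n_*=N$, gives
\[
 \langle y^0,u^N\rangle=-\sum_{n=1}^{N_1}\dt\sum_{\rm cells}
  \kappa^n\,\delta\chi\,\big(\bar\zeta^n\,\delta u^{N+1-n}
  -\bar u^{N+1-n}\,\delta\zeta^n\big),
\]
where $\delta$ and the bar denote the difference and the mean over a
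cell. Only cells on which $\varphi=1$ contribute.

If $z$ solves the scheme on the support of $\varphi$, then
multiplication by $\varphi^2z^n$ gives the local energy estimate
\[
 2\sum_{n=n_0+1}^{n_1}\dt\,\EE^n(\varphi z^n)
 \le\|\varphi z^{n_0}\|_2^2+C\sum_{n=n_0+1}^{n_1}\dt\|z^n\|_\omega^2 .
\]
We apply it to $\zeta$ with $n_0=0$, where $\varphi\zeta^0=0$. We apply
it to $u$ with the level $n_0\in\{1,\dots,N-N_1\}$ that minimizes
$\|u^{n_0}\|_\omega$. Since $(N-N_1)\dt\ge S/2$, the Cauchy-Schwarz
inequality yields
\[
 |\langle y^0,u^N\rangle|\le e^{C/S}\|y^0\|_2
 \Big(\sum_{n=1}^N\dt\|u^n\|_\omega^2\Big)^{1/2}.
\]
The Hahn-Banach theorem and (\ref{dual}) now give $f$.
\end{proof}

\begin{theorem}[Semi-discrete schemes]\label{ThSemi}
 Let $a_{j+1/2}(t)$ and $c_j(t)$ be measurable, and let them, the mesh
 and $T$ satisfy those bounds in (\ref{H}) which do not involve $\dt$.
 Then every $y^0$ can be steered exactly to zero at time $T$ in the
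 system
 \[
  m_jy_j'=\sum_{i\sim j}\kappa_{ij}(t)(y_i-y_j)+m_jc_j(t)y_j,
  \qquad y_0=v,\quad y_{J+1}=0,
 \]
 by a control with $\|v\|_{L^\infty(0,T)}\le e^{C/T}\|y^0\|_2$.
\end{theorem}
\begin{proof}
We keep the mesh fixed, average the coefficients over $N$ time steps,
apply Theorem \ref{ThUp}, and let $N\to\infty$, so that $S\to T$. The
averaged coefficients converge in $L^1(0,T)$. Along a subsequence, the
piecewise constant controls converge weak-$*$ in $L^\infty(0,T)$. The
piecewise linear interpolants of the states are uniformly Lipschitz, and
converge uniformly along a further subsequence. We can therefore pass to
the limit in the integrated equation.
\end{proof}

\begin{theorem}[Nonlinear schemes]\label{ThNonlin}
 Let $a^n_{j+1/2}$ and $c_j^n$ be continuous functions of the nodal
 values of $y$, satisfying (\ref{H}) for all arguments, and let
 $N\ge J$. For every $y^0$ there are a control and a solution of
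 (\ref{scheme}) which vanishes at the interior nodes at level $N$, with
 $\max_n|v^n|\le\exp(C/\max(S,\sqrt{\dt}))\|y^0\|_2$.
\end{theorem}
\begin{proof}
Freeze the coefficients at a grid function $z$, and let $\Phi(z)$ be the
set of trajectories from $y^0$ to zero whose controls obey the bound of
Theorem \ref{ThUp}. This set is non-empty and convex. By the maximum
principle it lies in a ball which does not depend on $z$, and the graph
of $\Phi$ is closed. Kakutani's theorem gives $y\in\Phi(y)$.
\end{proof}

Theorem \ref{ThNonlin} covers the fully implicit scheme for
$\partial_ty=\partial_x(a(y)\partial_xy)+g(y)$, where $a$ is continuous
with values in $[1/\Lambda,\Lambda]$, $g\in C^1$, $g(0)=0$,
$|g'|\le\Lambda$, and $\Lambda\dt\le1/2$.

\section{An explicit example}\label{Sec6}

For $a=1$, $c=0$ and a uniform mesh, the lower bound can be read off
from the transfer function which appears in \cite{GKM}. Let $\beta>0$
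and $s:=4h^{-2}\sinh^2(\beta h/2)<1/\dt$. Then
\[
 (1-s\dt)^{-n}\,\frac{\sinh(\beta(1-x_j))}{\sinh\beta}
\]
is a non-negative solution of the scheme whose boundary value at $x=0$
is at least one. The uncontrolled solution with $y_j^0=\sin(\pi x_j)$ is
at least $(1+\pi^2\dt)^{-n}\sin(\pi x_j)$. By Theorem \ref{ThCount} and
comparison at the node $J$, every null control for this initial state
satisfies
\[
 \max_n|v^n|\ge\Big(\frac{1-s\dt}{1+\pi^2\dt}\Big)^{N-J+1}
  \frac{\sin(\pi h)\,\sinh\beta}{\sinh(\beta h)}.
\]
For $T=1$ and $N=J=999$, the choice $\beta=30$ gives a lower bound above
$5\times10^{10}$. In contrast, for $N=2J$ the cost is bounded
independently of $J$, by Theorem \ref{ThUp}.

\section{Conclusions}

We proved that backward Euler discretizations of one dimensional
parabolic problems can be steered exactly to zero by uniformly bounded
boundary controls if and only if the number of time steps exceeds the
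number of nodes by a fixed proportion. No remainder is needed, nor any
smoothness of the coefficients or of the mesh, and the cost is governed
by the spare time $(N-J+1)\dt$. The uniform bounds carry over to
distributed controls and to semi-discrete and nonlinear schemes. Our
argument uses the discrete maximum principle and the ordering of the
nodes. It therefore does not cover higher order time stepping, systems,
or higher dimensions, and we have not determined the best constants in
the exponents.

\end{document}
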